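# Optimal No-Regret Learning Can Converge to Nash Equilibrium in Every Finite Game

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether learners who receive random feedback must give up optimal regret in order for their mixed strategies to converge. We show that they need not. We construct a learning rule that observes only its own noisy payoffs and has minimax-optimal regret $O(\sqrt{dt})$ with $d$ actions against every adversary. When all players use it, their mixed strategies converge almost surely to the set of Nash equilibria, in every finite game with any number of players. In almost every game more is possible: any bandit algorithm can be modified, at an additive cost of $o(\sqrt t)$ in regret, so that play converges to a single equilibrium at the nearly optimal rate $O(\log^2 t/\sqrt t)$. Finally, we identify a conflict that no algorithm escapes. In a zero-sum game with Bernoulli payoffs, optimal regret is compatible with convergence to a single point if and only if the equilibrium is unique.

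## 1 Introduction

Two things are commonly asked of a learning rule in a repeated game. It should protect its user against arbitrary opponents. This protection is measured by regret, whose optimal order after $t$ rounds is $\sqrt t$. It should also settle down when everyone uses it: the mixed strategies themselves (the *last iterates*) should approach a Nash equilibrium (NE). Multiplicative weights meets the first demand and fails the second, even in zero-sum games (Bailey and Piliouras, 2018).

Muthukumar, Phade and Sahai (2020) argued that the two demands may be incompatible once feedback is random. Their main theorem concerns $2\times2$ games with a unique, completely mixed NE. It says that optimal-regret algorithms cannot converge almost surely if they are monotone functions of the opponent's empirical average. They asked whether this persists for algorithms of a different form.

The mechanism they identified is general. An optimal algorithm must react to fluctuations of order $\sqrt t$ in its cumulative payoffs. By the law of the iterated logarithm, an opponent who plays a mixed equilibrium produces fluctuations larger than any multiple of $\sqrt t$ infinitely often. An unknown game adds a second obstacle. A regret budget of $\sqrt t$ pays for about $\sqrt t$ exploratory rounds. These reveal the payoffs to accuracy $t^{-1/4}$, and an equilibrium of that accuracy can cost regret $t^{3/4}$.

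This paper overcomes both obstacles. The fluctuations to which one player would have to react can be cancelled by the other players, without anyone leaving the vicinity of the equilibria.

**Our contributions:** Each player knows only its own action set and the round number, and observes only its own noisy payoff. Informally, our main result (Theorem 1) is the following.

> *There is a rule with minimax-optimal regret such that, in every finite game, the mixed strategies of players who use it converge almost surely to the set of Nash equilibria.*

Two further results determine when the set can be replaced by a point.

1. In almost every game, play can converge to a single equilibrium at rate $O(\log^2t/\sqrt t)$. Any given bandit algorithm acquires this property at a cost of $O(\sqrt t/\log t)$ in regret (Theorem 2). The exponent $1/2$ in the rate is optimal (Proposition 2).
2. In a Bernoulli zero-sum game with more than one equilibrium, no pair of optimal-regret rules converges to a point, even in time-average (Theorem 3). No assumption is made on the form of the rules.

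These results describe what is possible. The rules use a common clock and deliberate signalling through payoffs, and their convergence guarantees are asymptotic, with constants that depend on the game and on the realization.

**Related work:** Optimal regret and last-iterate convergence have been combined in monotone games with exact gradients (Cai and Zheng, 2023), and up to logarithmic factors in strongly monotone games with bandit feedback (Ba et al., 2021). Ito et al. (2025) obtain both in zero-sum games with a unique pure equilibrium. With noisy gradients, Hsieh et al. (2022) obtain convergence but not optimal adversarial regret. For zero-sum games with bandit feedback, Cai et al. (2023) and Fiegel et al. (2025, 2026) prove last-iterate rates, culminating in $\tilde O(t^{-1/4})$. The matching lower bound concerns guarantees that are uniform over games, so it does not conflict with Theorem 2.

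In general games, regularized learning is stable only at strict equilibria (Giannou et al., 2021), and uncoupled dynamics without memory can fail to converge (Hart and Mas-Colell, 2003). Regret testing (Foster and Young, 2006) avoids this by random search. Germano and Lugosi (2007) made it converge almost surely in generic games, without an optimal regret guarantee. Theirs is the closest earlier result. Higher-order dynamics tuned to the game can locally stabilize mixed equilibria (Shamma and Arslan, 2005; Toonsi and Shamma, 2025).

We borrow several ideas. Communicating through play appears in Hart and Mansour (2010), Daskalakis et al. (2011) and Babichenko (2012). Falling back on a safe algorithm when a test fails appears in Daskalakis et al. (2011) and Bubeck and Slivkins (2012). Our main rule takes implicit steps, as in Piliouras et al. (2022) and Farina et al. (2023), on a potential of Audibert and Bubeck (2009). It uses a least-mean-squares inequality of the kind in Cesa-Bianchi et al. (1996). Theorem 2 uses random restarts as in regret testing, and a variant of the interdependence condition of Young (2009). Theorem 3 extends to games the instability of optimal bandit algorithms on tied arms (Chen and Lu, 2026; Halder et al., 2026).

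## 2 Setup

There are $N\ge2$ players. Player $i$ has actions $A_i=\{1,\dots,d_i\}$, $d_i\ge2$, and a mean payoff function $u_i:A\to[0,1]$ on $A=\prod_iA_i$, extended multilinearly. In round $t$ the players choose mixed strategies $x_{i,t}$ and independently draw actions $a_{i,t}\sim x_{i,t}$. The payoffs $(r_{i,t})_i\in[0,1]^N$ are then drawn, independently of the past, from a law that depends only on $a_t$ and has mean $u(a_t)$. Let
$$\operatorname{Gap}(x)=\max_{i,\,a\in A_i}\big(u_i(a,x_{-i})-u_i(x)\big).$$
By compactness, $\operatorname{Gap}(x_t)\to0$ if and only if the distance from $x_t$ to the set of NE tends to zero.

We drop the index $i$ when discussing one player. We write $\delta_a$ for a point mass and $\omega$ for the uniform strategy. Norms are Euclidean unless indicated. Constants may depend on the game unless they are called universal.

**Definition 1.** A rule is *payoff-based* if it chooses $x_t$ using only the player's own past actions and payoffs and private randomness. It has *regret bound* $R$ if
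$$\max_a\ \mathbb E\sum_{s\le t}\big(g_s(a)-r_s\big)\le R(t)$$
for every $t$ and every adversary who chooses $g_s\in[0,1]^d$ adaptively, before seeing $a_s$, and pays $r_s=g_s(a_s)$.

Arbitrary opponents, together with the payoff noise, form such an adversary. Tsallis-INF has regret bound $C\sqrt{dt}$ with a universal $C$ (Zimmert and Seldin, 2021), and this order is optimal (Auer et al., 2002).

When $x_t$ has full support we use the estimator
$$\hat g_t(a)=1-\frac{(1-r_t)\mathbf 1\{a_t=a\}}{x_t(a)} .$$
It is conditionally unbiased and satisfies $\hat g_t\le1$ and $\langle\hat g_t,x_t\rangle=r_t$. The range and the conditional variance of $\hat g_t(a)$ are at most $1/x_t(a)$.

**Lemma 1.** *Suppose a rule decides before each round, from its past actions, payoffs and own randomness, whether to hand the round to a base rule with regret bound $R$. The base rule sees only the rounds handed to it. Then, against each action, these rounds contribute at most $R(t)$ to the expected regret at time $t$.*

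*Proof.* An adversary for the base rule can simulate all the other rounds, and can supply zero vectors once $t$ rounds have been simulated. ∎

The next two definitions are needed only for Theorem 2.

**Definition 2.** Let $x^*$ be an NE with supports $S_i$. Let $\Pi_i$ be the orthogonal projection onto the space $V_i$ of zero-sum vectors supported on $S_i$. Put $F(x)=(\Pi_iu_i(\cdot,x_{-i}))_i$, so that $F(x^*)=0$. The equilibrium is *regular* if every action outside $S_i$ is strictly worse for player $i$, and the derivative $J$ of $F$ at $x^*$ is invertible on $V=\prod_iV_i$.

**Definition 3.** A game is *interdependent* if the following holds for every partition of the players into nonempty sets $L,U$ and every mixed profile $x_L$. For some $i\in L$ and $a\in A_i$, the function $b\mapsto u_i(a,x_{L\setminus i},b)$ is not constant on $\prod_{j\in U}A_j$.

Lebesgue-almost every game is interdependent and has a regular equilibrium. So is every zero-sum game with a unique NE, and every game in the class studied by Muthukumar et al. (see Appendix B).

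## 3 Main results

We first build a communication channel out of payoffs and use it to prove the main theorem. We then turn to convergence to a single point.

### 3.1 Warmup: Communicating through payoffs

*Stage* $k$ consists of the $T=2^k$ rounds $t$ with $2^k\le t<2^{k+1}$. For $k\ge1$, let $K$ be the largest integer with $K^K\le k$. Before play starts, each player draws $\chi$ uniformly from $(0,1]$. Its *label* in stage $k$ is $\lceil K\chi\rceil$.

Almost surely, in all but finitely many stages the labels are distinct, $K>N$ and $K\ge\max_id_i$. In Sections 3.1 and 3.2, "for large $k$" includes these conditions. Probabilities there are conditional on the draws $\chi$ and on the history at the start of the stage.

Say that $j$ *influences* $i$ if $u_i$ depends on $a_j$. The *ancestors* of $i$ are $i$ itself and all players from whom a chain of influences leads to $i$. Thus $u_i$ depends only on the actions of the ancestors of $i$.

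Each player keeps a mixed strategy $z_i$, its *anchor*, initially uniform. A *sweep of width $W$* goes through the patterns $b\in\{1,\dots,K\}^K$ in a fixed order, spending $W$ rounds on each. In these rounds player $i$, with label $\ell$, plays
$$(1-1/k)\,z_i+(1/k)\,\delta_{\min(b_\ell,\,d_i)}$$
and records its average payoff.

For large $k$, every action profile $a$ arises from some pattern. The expected average for such a pattern is $(M_1\cdots M_Nu_i)(a)$, where $M_j$ acts on the $j$-th argument by $M_jf=f/k+(1-1/k)\langle z_j,f\rangle$. This operator is invertible:
$$M_j^{-1}f=kf-(k-1)\langle z_j,f\rangle,\qquad \|M_j^{-1}\|_{\infty\to\infty}\le2k. \tag{1}$$

**Lemma 2 (Broadcast).** *There is a payoff-based protocol, with a schedule that depends only on $k$ and lasts $2^{o(k)}$ rounds, in which every player stays within $O(1/k)$ of its anchor and submits a message of $k^3$ bits. For large $k$, except with probability $T^{-2}$, each player obtains the message of each of its ancestors under that ancestor's label, and the zero string under every other label.*

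*Proof.* To let label $\ell$ transmit one bit, the players run a sweep of width $k^{2K+2}$. If the bit is $0$, the player with label $\ell$ replaces $b_\ell$ by $1$ throughout. A listener hears $1$ if its averages differ by more than $k^{-K}$ on two patterns that differ only in coordinate $\ell$. By Hoeffding's inequality, each average is within less than $k^{-K}/2$ of its mean, except with probability $2e^{-k^2/2}$. Assume this holds for all averages.

If the bit is $0$, or nobody has label $\ell$, or the sender does not influence the listener, then the means do not depend on $b_\ell$. The listener hears $0$.

Otherwise, let $j$ be the sender and $i$ the listener. Let $D$ take the difference between two actions of $j$, chosen so that $Du_i\ne0$. Since $DM_j=D/k$, the bound (1) gives
$$\|DM_1\cdots M_Nu_i\|_\infty\ge(2k)^{-N}\|Du_i\|_\infty\ge2k^{-K}$$
for large $k$. The listener hears $1$.

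To relay one bit from a given label, run $K$ passes in each of which all labels transmit in turn. The origin transmits its bit. Every other player transmits $1$ if it has heard a $1$ during this relay, and $0$ otherwise. A $1$ then reaches exactly the players who have the origin as an ancestor. Doing this for every label and every bit takes $K^3k^3K^Kk^{2K+2}=2^{o(k)}$ rounds. A union bound completes the proof. ∎

### 3.2 Main result: Optimal regret and convergence in every game

**Theorem 1.** *For every $d$ there is a payoff-based rule on $d$ actions with regret bound $C\sqrt{dt}$, where $C$ is universal, with the following property. In every finite game, if all players use these rules, then almost surely*
$$\operatorname{Gap}(x_t)=O(1/\log t).$$
*In particular, $x_t$ converges almost surely to the set of Nash equilibria.*

Communication alone does not prove this, since playing an equilibrium of the estimated game meets both obstacles of Section 1. Instead, the players take a joint *implicit* mirror step that looks far more than $\sqrt T$ rounds ahead. Because the step is so long, its solution is an approximate equilibrium. Because it is implicit, it does not increase anyone's regret potential. Noise and estimation error then enter only at second order.

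**The potential.** For $\theta\in\mathbb R^d$ let
$$\Psi(\theta)=\max_{x\in\Delta}\Big\{\langle\theta,x\rangle+\tfrac32\sum_ax(a)^{2/3}\Big\}=\min_{\lambda>\max\theta}\Big\{\lambda+\tfrac12\sum_a(\lambda-\theta(a))^{-2}\Big\},$$
where the equality is Lagrangian duality. The maximizer $Q(\theta)$ is continuous in $\theta$. It equals $(\lambda-\theta(a))^{-3}$ at the minimizing $\lambda$. The function $\Psi$ is monotone and satisfies $\Psi(\theta+c\mathbf 1)=\Psi(\theta)+c$. Moreover,
$$\max\theta<\lambda\le\Psi(\theta)\le\max\theta+\Psi(0),\qquad \Psi(0)=\tfrac32d^{1/3}.$$

**Lemma 3.** *Let $x=Q(\theta)$ and $y(a)=x(a)^{-1/3}=\lambda-\theta(a)$.*

*(a) If $\xi\le y/2$ coordinatewise, then $\Psi(\theta+\xi)\le\Psi(\theta)+\langle x,\xi\rangle+4\sum_ax(a)^{4/3}\xi(a)^2$.*

*(b) For $H>0$, $\ \Psi(\max(\theta,-H))\le\max\{\Psi(\theta)+2d/H^2,\ \Psi(0)\}$.*

*Proof.* For (a), use the same $\lambda$ in the dual formula, together with $(1-s)^{-2}\le1+2s+8s^2$ for $s\le1/2$. For (b), suppose first that $\lambda\ge-H/2$. With the same $\lambda$, each raised coordinate contributes at most $2/H^2$. If $\lambda<-H/2$, then $\max(\theta,-H)\le0$ and monotonicity applies. ∎

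**The rule.** In stage $k$ put
$$B=\lceil T^{0.68}\rceil,\quad s_0=\lceil T^{0.55}\rceil,\quad \gamma=T^{-0.4},\quad H=T^{0.17},\quad \mu=T^{-0.02},$$
$$\eta=d^{-1/6}T^{-1/2},\qquad \Lambda=125\,d^{1/3}.$$
The player keeps a score vector $\theta$ and a table $\hat u$ that estimates its payoff function. To *round* a table is to move each entry to the nearest multiple of $T^{-2}$ in $[0,1]$.

The player *abandons* the stage if $k=0$ or $d>K$, if a message is too long or malformed, or as soon as $\max\theta>\Lambda$. It then hands the rest of the stage to Tsallis-INF, and starts afresh in the next stage. Until it abandons, it proceeds as follows.

*Opening.* Move the anchor to a nearest strategy whose entries are multiples of $T^{-2}$. Broadcast a leading $1$, the number $d$ and the anchor. This tells each player the labels, action sets and anchors of its ancestors. Run a sweep of width $\lceil T^{0.45}\rceil$. Apply $M_j^{-1}$ to the recorded averages for every ancestor $j$, and round. The result is a table $\hat u$ indexed by the action profiles of the ancestors. Set $\theta=0$.

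Then repeat the following steps until the stage ends.

1. *Broadcast* the set of one's ancestors, $\theta$ and $\hat u$. This needs $O(k^2)$ bits.

2. *Choose targets.* Compute a solution of
$$x_j=Q_j\big(\theta_j+\eta_jB\,\hat u_j(\cdot,x_{-j})\big)\qquad\text{for all ancestors }j. \tag{2}$$
To do so, group the ancestors into classes with identical ancestor sets, and treat the classes in order of inclusion of these sets. Once the earlier classes are fixed, Brouwer's theorem gives a solution for the next class. Select one by a convention that looks only at the messages of that class's ancestors. Then all players who compute $x_j$ obtain the same answer. The player's own component $x$ is its *target* and becomes its anchor.

3. *Play a block* of $B$ rounds, using $(1-\gamma)x+\gamma\omega$ in the first $s_0$ rounds and $x$ afterwards. After each round, add $\eta\big(\hat g_t-\langle\hat g_t,x\rangle\mathbf 1\big)$ to $\theta$.

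4. *Update.* Replace $\theta$ by $\max(\theta,-H)$, rounded up to multiples of $T^{-2}$. Let $\bar g$ be the block average of $\hat g_t$. Let $\varphi$ be the product distribution of the other ancestors' targets, and let $m(a)=\langle\hat u(a,\cdot),\varphi\rangle$. For each $a$, add $\mu\,x(a)^{4/3}(\bar g(a)-m(a))\,\varphi$ to $\hat u(a,\cdot)$. Round the table.

*Proof of Theorem 1.* **Regret.** A stage has at most $T/B+1$ blocks. By Lemma 2, its broadcasts and sweeps occupy $O(T^{0.46})$ rounds. Mixing in $\omega$ costs at most $\gamma s_0(T/B+1)=O(T^{0.47})$. These constants are universal.

By unbiasedness, the remaining expected regret against $a$ in the block rounds is the expectation of $\sum_t(\hat g_t(a)-\langle\hat g_t,x\rangle)$. This sum is at most $\theta(a)/\eta$, because step 4 only raises $\theta$. Each of its terms is at most $x(a_t)/x_t(a_t)\le2$, so the stopping rule keeps $\theta(a)\le\Lambda+2$. The block rounds therefore cost $O(\sqrt{dT})$. Summing over stages and applying Lemma 1 gives the regret bound.

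**Convergence.** We show that for large $k$, except with probability $O(T^{-0.32})$, nobody abandons stage $k$ and every target profile has gap $O(T^{-0.01})$. This suffices. By Borel–Cantelli, almost surely only finitely many stages are exceptional. Afterwards, every profile played in stage $k$ is within $O(1/k)$ of a target profile of stage $k$ or $k-1$.

*Step 1: the opening.* By Lemma 2, all broadcasts of the stage succeed, except with probability $O(T^{-1})$. By Hoeffding's inequality, the averages in the opening sweep are accurate to $kT^{-0.225}$, with the same exception. By (1), every initial table then satisfies
$$\|\hat u-u\|\le T^{-0.2}. \tag{3}$$

*Step 2: the noise.* Call a block *admissible* if it is reached without any broadcast error or abandonment. For the analysis, we let an admissible block run for all $B$ rounds even if it is interrupted. Its rounds are then independent given the history at its start.

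Fix a player and an admissible block. Let $\theta$ be the initial score, so that $x=Q(\theta+\eta Bm)$, and put $y=x^{-1/3}$. Since $-H\le\theta\le\Lambda$ and $0\le m\le1$,
$$1\le y(a)\le\Lambda+\eta B+\Psi(0)+H=O(T^{0.18}). \tag{4}$$
In particular $s_0x(a)\ge1$ for large $k$.

Let $v(a)=u_i(a,x_{-i})$ be the true payoff against the other targets. Let $Z_s$ be the sum of $\hat g_t-v$ over the first $s$ rounds of the block. The mean of $Z_s(a)$ is $O(\gamma s_0)=O(T^{0.15})$. Action $a$ is always played with probability at least $x(a)/2$, and in the first $s_0$ rounds with probability at least $\gamma/d$. We apply Bernstein's inequality and a union bound. Except with probability $O(T^{-1})$, all players in all admissible blocks satisfy
$$|Z_s(a)|\le T^{0.48}\quad(s\le s_0),\qquad |Z_s(a)|\le k^2\sqrt s\;y(a)^{3/2}\quad(s_0<s\le B). \tag{5}$$
These bounds also give $|\langle Z_s,x\rangle|\le T^{0.48}$ for all $s\le B$.

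Next, $\mathbb E Z_B(a)^2\le3B/x(a)$. Since $Bx(a)\ge1$, we also have $\mathbb EZ_B(a)^4=O(B^2/x(a)^2)$. Hence $\sum_ax(a)^{4/3}Z_B(a)^2$ has conditional mean at most $3B\sum_ax(a)^{1/3}\le3Bd^{2/3}$, and conditional second moment $O(B^2)$. There are at most $2T/B$ blocks. Chebyshev's inequality for martingales gives, for every player, except with probability $O(B/T)$,
$$\sum_{\text{admissible blocks}}\ \sum_ax(a)^{4/3}Z_B(a)^2\le7d^{2/3}T. \tag{6}$$

From now on assume that the broadcasts succeed and that (3), (5) and (6) hold. Consider an admissible block. All earlier blocks were completed. We show that nobody abandons in this one, which by induction covers the whole stage.

*Step 3: the estimation error.* Let $e=m-v$ and $\nu=Z_B/B$, so that $\bar g-m=\nu-e$. Let $w=\hat u(a,\cdot)-u(a,\cdot)$ and $\alpha=\mu x(a)^{4/3}\le1$. Since $\langle w,\varphi\rangle=e(a)$ and $\|\varphi\|\le1$,
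$$\|w+\alpha(\nu(a)-e(a))\varphi\|^2\le\|w\|^2+\alpha\big(\nu(a)^2-e(a)^2\big).$$
Rounding adds $O(T^{-2})$ to the squared error. Sum over the actions and the completed blocks, and use (3) and (6). Since $\mu T/B^2\asymp T^{-0.38}$, the current table satisfies
$$\|\hat u-u\|^2+\mu\sum_{\text{completed blocks}}\sum_ax(a)^{4/3}e(a)^2\le\frac{8\mu d^{2/3}T}{B^2}. \tag{7}$$
In particular, $\|e\|_\infty=O(T^{-0.19})$ in every block so far, including the current one. Thus $\eta B\|e\|_\infty=o(1)$.

*Step 4: the potential between blocks.* For any of these blocks, let
$$\theta^\circ=\theta+\eta B\big(m-\langle m,x\rangle\mathbf 1\big)$$
be the predicted final score. By (2), $Q(\theta^\circ)=x$. Since $\langle\theta^\circ,x\rangle=\langle\theta,x\rangle$, the primal formula gives
$$\Psi(\theta^\circ)\le\Psi(\theta),\qquad\text{and hence}\qquad\theta^\circ(a)\le\Psi(\theta)-y(a). \tag{8}$$

The actual final score of a completed block is $\theta^\circ+\xi-\langle\xi,x\rangle\mathbf 1$, where $\xi=\eta(Z_B-Be)$. By (4) and (5), $\eta|Z_B(a)|=O(k^2T^{-0.07})\,y(a)$, so $\xi\le y/2$. In Lemma 3(a) the linear term cancels against the shift $-\langle\xi,x\rangle\mathbf 1$. The block therefore raises $\Psi$ by at most $4\sum_ax(a)^{4/3}\xi(a)^2$. By (6) and (7), these increases total at most
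$$8\eta^2(7+8)d^{2/3}T=120\,d^{1/3}.$$
By Lemma 3(b), the truncations and roundings add $O\big((T/B)(H^{-2}+T^{-2})\big)=o(1)$ in total. So $\Psi(\theta)\le122\,d^{1/3}$ at the start of the current block. The same argument bounds the score after step 4 of this block, once it is completed.

*Step 5: inside the block.* After $s$ rounds, the score of $a$ is
$$\Big(1-\frac sB\Big)\theta(a)+\frac sB\,\theta^\circ(a)+\eta\big(Z_s(a)-\langle Z_s,x\rangle\big)-\eta s\big(e(a)-\langle e,x\rangle\big).$$
By (8), (5) and Step 3, this is at most
$$\Psi(\theta)-\frac sB\,y(a)+\eta|Z_s(a)|+o(1).$$
For $s\le s_0$ we have $\eta|Z_s(a)|=o(1)$. For $s>s_0$, (4) and (5) give
$$\frac{\eta|Z_s(a)|}{(s/B)\,y(a)}\le\frac{k^2\eta B\,y(a)^{1/2}}{\sqrt{s_0}}=O\big(k^2T^{0.18+0.09-0.275}\big)=o(1).$$
So the score stays below $\Lambda$, and the player does not abandon.

*Step 6: the gap.* By (8),
$$\eta B\big(m(a)-\langle m,x\rangle\big)=\theta^\circ(a)-\theta(a)\le\Psi(\theta)+H.$$
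Since $H/(\eta B)=O(T^{-0.01})$ and $\|m-v\|_\infty=O(T^{-0.19})$, we get $v(a)-\langle v,x\rangle=O(T^{-0.01})$. This holds for every player and action, as required. ∎

### 3.3 Beyond convergence to a set: A single limit at a nearly optimal rate

The rate in Theorem 1 is slow, and play may keep moving among equilibria. In almost every game a different construction removes both defects, and it can be built on any algorithm.

**Theorem 2.** *Let $\mathcal B$ be any payoff-based rule with regret bound $R$. There is a payoff-based rule $\mathcal B^+$ with regret bound $R(t)+C\sqrt t/\log(t+1)$, where $C$ is universal, with the following property. Suppose a game is interdependent and has a regular equilibrium, and each player uses such a rule, built on any base. Then almost surely $x_t$ converges to a Nash equilibrium $x^\infty$, and*
$$\|x_t-x^\infty\|=O\big(\log^2t/\sqrt t\big).$$

Near a regular equilibrium, the players can cancel their payoff fluctuations by applying $J^{-1}$ to them. No player knows $J$. But when all players perturb their strategies, the game itself applies $J$ to the perturbation, and $J^{-1}$ is a polynomial in $J$. It remains only to guess the polynomial and a starting point.

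**Trials.** Here and in Appendix A, put
$$B_n=\lceil e^{n^{1/4}}\rceil,\quad\gamma_n=B_n^{-2/3},\quad\sigma_n=n^{1/16}e^{-n^{1/4}/2},\quad\rho_n=n^{1/16}\sigma_n .$$
The sequence $\rho_n$ decreases to zero. A *hypothesis* consists of a rational mixed strategy $z$, integers $n_0\ge1$ and $m\ge0$, and rationals $c_0,\dots,c_m$. Let $\Pi$ project onto the zero-sum vectors supported on the support of $z$.

A *trial* runs through cycles $n=n_0,n_0+1,\dots$, starting from $z_{n_0}=z$. A *probe at $y$* in cycle $n$ plays $(1-\gamma_n)y+\gamma_n\omega$ for $B_n$ rounds and returns the average of $\Pi\hat g_t$. Let $e_n$ be the sum of $\Pi\hat g_t$ over all earlier cycles, divided by $(2m+1)B_n$. Cycle $n$ is as follows.

1. Probe at $z_n$, obtaining $f$. Set $v_0=e_n+2f$.
2. For $j=1,\dots,m$, probe at $z_n+v_{j-1}$ and at $z_n-v_{j-1}$. Let $v_j$ be half the first return minus half the second.
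3. Set $z_{n+1}=z_n-\sum_{j=0}^mc_jv_j$.

Before each probe the player applies the *stability test*: $y$ must be a mixed strategy, and $\|y-z_l\|\le\rho_l$ for all $n_0\le l\le n$.

If round $\tau$ of a trial lies in cycle $n$, then $\tau\asymp n^{3/4}B_n$ and $\log\tau\asymp n^{1/4}$ as $\tau\to\infty$. Hence
$$\rho_n=O\Big(\frac{\log^2\tau}{\sqrt\tau}\Big),\qquad B_n\sigma_n=O\Big(\frac{\sqrt\tau}{\log^{5/4}\tau}\Big),\qquad \gamma_n=O(\tau^{-3/5}),\qquad\gamma_n^{-1}=O(\tau^{2/3}). \tag{9}$$

Let $\widehat R_\tau(a)$ be the sum of $\hat g_t(a)-r_t$ over the first $\tau$ rounds of the trial. We use the martingale strong law (Hall and Heyde, 1980, Theorem 2.18). For martingale differences $\xi_\tau$ and constants $b_\tau\uparrow\infty$, it gives $\sum_{s\le\tau}\xi_s=o(b_\tau)$ almost surely on the event $\sum_\tau\mathbb E[\xi_\tau^2\mid\mathcal F_{\tau-1}]/b_\tau^2<\infty$. The increments of $\widehat R_\tau(a)$ have conditional variance $O(\tau^{2/3})$. So almost surely, if a trial runs forever and the profile converges to $x^\infty$, then
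$$\widehat R_\tau(a)/\tau\to u_i(a,x^\infty_{-i})-u_i(x^\infty). \tag{10}$$

**Proposition 1.** *Let $x^*$ be a regular equilibrium. There are hypotheses $h_1^*,\dots,h_N^*$ such that, if the players start these trials together and run them without interruption, the following holds with probability at least $1/2$. No stability test ever fails, and every player has $\max_a\widehat R_\tau(a)\le o(\sqrt\tau/\log\tau)$.*

The proof is in Appendix A.

**The rule $\mathcal B^+$.** A player is *active* while it runs a trial and *idle* otherwise. It is initially idle. Each stage $k\ge16$ opens with a *window*, made of two halves of $W_k=\lceil2^{k/2}/k\rceil$ rounds each. Trials are paused during windows.

- In a window, an idle player draws a uniformly random action for each half and repeats it throughout that half.
- In a window, an active player plays $(1-k/W_k)y+(k/W_k)\omega$, where $y$ is its latest probe point. At the end of the window it stops its trial if the two half-averages of $\hat g_t(a)$ differ by more than $k^{-1/4}$ for some $a$. We call this an *alarm*.
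- After the window, a player who was idle at the start of the stage starts a trial with probability $1/2$. It draws the hypothesis from a fixed distribution that gives positive mass to each of the countably many hypotheses.
- Outside windows, an idle player hands the round to $\mathcal B$. An active player continues its trial. It stops the trial when a stability test fails, or when $\max_a\widehat R_\tau(a)>W_k$ in stage $k$.

*Proof of Theorem 2.* **Regret.** The window of stage $k$ costs at most $2W_k$. The increments of $\widehat R_\tau(a)$ are at most $1$, and $W_k$ is nondecreasing. So a trial whose latest round lies in stage $k$ has estimated regret at most $W_k+1$. A player runs at most one trial in each stage. By unbiasedness and Lemma 1, the regret is at most
$$R(t)+\sum_{16\le k\le\log_2t}(3W_k+1)=R(t)+O\big(\sqrt t/\log(t+1)\big).$$

**Eventually all players stay active.** Let $\mathcal E$ be the event that all players are active forever from some time on. We claim there is $c>0$ such that $\mathbb P(\mathcal E\mid\mathcal F_k)\ge c$ whenever $k$ is large and someone is idle at the start of stage $k$. Here $\mathcal F_k$ is the history at that time.

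By Bernstein's inequality, each half-average of an active player in window $k$ is within $k^{-1/4}/2$ of its mean, except with probability $O(e^{-c'\sqrt k})$. If everyone is active, the two halves have the same mean. The probabilities of such false alarms are therefore summable over $k$.

Suppose first that everyone is idle. With a fixed positive probability, they all start the trials $h_i^*$ of Proposition 1. The law of the trial rounds does not depend on the starting stage or on the windows. On the event of Proposition 1, $\max_{\tau\le2^{k'+1}}\widehat R_\tau(a)\le o(W_{k'})$ as $k'\to\infty$. So, for large $k$, with probability at least $1/3$ neither a stability test nor a regret test ever fails. Allowing for false alarms, the trials run forever with probability at least $1/4$.

Suppose next that the set $U$ of idle players and its complement $L$ are both nonempty. By interdependence and compactness there is $\kappa>0$, depending only on the game, with the following property. Whatever $x_L$ is played in the window, there are $i\in L$, $a\in A_i$ and profiles $b,b'$ of $U$ with
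$$|u_i(a,x_{L\setminus i},b)-u_i(a,x_{L\setminus i},b')|\ge\kappa .$$
With probability at least $|A|^{-2}$, the idle players draw $b$ and then $b'$. For large $k$, player $i$ then has an alarm with probability at least $1/2$. With probability at least $2^{-N}$, nobody starts a trial in this stage. The idle set is then strictly larger at the start of the next stage. At most $N-1$ such stages lead to the first case, which proves the claim.

Outside $\mathcal E$, infinitely many stages start with an idle player. By Lévy's zero–one law, $\mathbb P(\mathcal E\mid\mathcal F_k)\to\mathbf 1_{\mathcal E}$ almost surely. The claim therefore forces $\mathbb P(\mathcal E)=1$.

**The limit.** On $\mathcal E$, each player's final trial passes every stability test, whatever its hypothesis. Its points $z_n$ thus converge, and every probe point of cycle $n$ is within $2\rho_n$ of the limit. The trial's round count satisfies $\tau/t\to1$, and $k/W_k=O(\log^2t/\sqrt t)$. With (9), this gives convergence at the stated rate. Finally, $\widehat R_\tau(a)\le W_k=o(\tau)$ for every $a$. By (10), the limit is a Nash equilibrium. ∎

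**Remark 1.** In the model of Muthukumar et al., a player learns the whole vector $g_t$. In both constructions we may then replace $\hat g_t$ by $g_t$ and $r_t$ by $\langle g_t,x_t\rangle$, and use a full-information base rule. Every estimate above and in Appendix A remains valid. The regret bounds now hold surely, for every payoff sequence, provided that of the base rule does. The constructions no longer consult the player's own realized actions. So their games admit randomized self-agnostic strategies with optimal regret that converge almost surely.

### 3.4 Beyond generic games: An impossibility for all algorithms

We now show that "the set of equilibria" in Theorem 1 cannot be replaced by "an equilibrium", and that Theorem 2 cannot hold in all games. A *Bernoulli zero-sum game* is given by a matrix $G$ with entries in $(0,1)$. Player 1 receives a Bernoulli payoff with mean $G(a_t)$, and player 2 receives one minus that payoff.

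**Theorem 3.** *Let $G$ have more than one Nash equilibrium. Consider any two learning rules, which may know $G$, observe each other's actions and share randomness. Suppose that, when they play each other in any Bernoulli zero-sum game in a neighborhood of $G$, both have regret at most $C\sqrt t$ for all $t$. Then in $G$ the time-averaged profile of mixed strategies does not converge in probability. Neither, therefore, does the profile itself.*

*Proof.* Let $\bar p_t,\bar q_t$ be the two time-averages. By symmetry, we may assume that player 1 has optimal strategies $p^+,p^-$ and an action $a$ with $\delta:=p^+(a)-p^-(a)>0$. Let $q$ be optimal for player 2, and put $\beta=8C/\delta$. For large $t$, obtain $G^\pm$ by adding $\pm\beta/\sqrt t$ to row $a$ of $G$. Write $\mathbb E^\pm$ for expectation in these games.

Add the two regret bounds, with comparators $p^\pm$ and $q$. The realized payoffs cancel, so
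$$\frac{2C}{\sqrt t}\ge\mathbb E^\pm\big[(p^\pm)^\top G^\pm\bar q_t-\bar p_t^\top G^\pm q\big]\ge\pm\frac\beta{\sqrt t}\big(p^\pm(a)-\mathbb E^\pm\bar p_t(a)\big).$$
The second inequality holds because $(p^\pm)^\top G\bar q_t\ge\bar p_t^\top Gq$, by optimality. It follows that
$$\mathbb E^+\bar p_t(a)-\mathbb E^-\bar p_t(a)\ge\delta/2. \tag{11}$$

Suppose that $\bar p_t(a)$ converges in probability in $G$. Given $\varepsilon>0$, choose $t_0$ such that $\mathbb E(\bar p_t(a)-\bar p_{t_0}(a))^2\le\varepsilon^2$ for all $t\ge t_0$. Let $\kappa$ be the least value of $G(1-G)$ over the entries. The likelihood ratio of the first $t$ rounds in $G^\pm$ relative to $G$ has second moment at most $(1+\beta^2/(\kappa t))^t\le e^{\beta^2/\kappa}$. By Cauchy–Schwarz,
$$\mathbb E^\pm|\bar p_t(a)-\bar p_{t_0}(a)|\le\varepsilon\, e^{\beta^2/(2\kappa)}.$$
Also, $\mathbb E^\pm\bar p_{t_0}(a)\to\mathbb E\,\bar p_{t_0}(a)$ as $t\to\infty$, since $t_0$ is fixed and $G^\pm\to G$. For small $\varepsilon$, these two facts contradict (11). ∎

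Together with Theorem 1, this gives an exact characterization.

**Corollary 1.** *In a Bernoulli zero-sum game, there are payoff-based rules with regret bound $O(\sqrt t)$ whose mixed strategies converge almost surely to a point if and only if the game has a unique Nash equilibrium.*

## 4 Conclusion and future work

Optimal regret does not prevent last-iterate convergence to the Nash equilibria of any finite game, even when players see nothing but their own noisy payoffs. It can prevent convergence to one particular equilibrium, but only in a null set of games. Among Bernoulli zero-sum games, it does so exactly when the equilibrium is not unique.

Several questions remain. We do not know whether one rule can have the guarantees of both Theorem 1 and Theorem 2, or how far the rate in Theorem 1 can be improved in degenerate games. Our bandit regret bounds hold in expectation, and high-probability versions would be of interest. The time before our rules settle is enormous, and useful finite-time bounds would require a different design. Finally, it would be valuable to know how much of Theorem 1 can be achieved by rules that do not signal deliberately.

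## Appendix A: Proof of Proposition 1

By the Cayley–Hamilton theorem, $J^{-1}$ is a polynomial in $J$. Choose rationals $c_0,\dots,c_m$ such that $P=\sum_jc_jJ^j$ satisfies $\|I-JP\|\le1/16$. All players use these coefficients and a common $n_0$, and player $i$ starts from a point with support $S_i$. We stack the players' vectors into one. The constants in Steps 1 and 2 do not depend on $n_0$.

*Step 1: one probe.* Let $n$ be large, and let $y\in x^*+V$ satisfy $\|y-x^*\|\le\rho_n$. The actions in the supports then have probabilities bounded away from zero, so $\Pi\hat g_t$ is bounded. Its conditional mean is
$$F(y)+O(\gamma_n)=J(y-x^*)+O(\rho_n^2+\gamma_n)=J(y-x^*)+o(\sigma_n).$$
Call the probe *accurate* if all partial sums of $\Pi\hat g_t-J(y-x^*)$ over its rounds have norm at most $B_n\sigma_n$. By Azuma's maximal inequality, it fails to be accurate with probability $O(e^{-cn^{1/8}})$.

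*Step 2: one cycle.* Let $\psi_n=e_n+J(z_n-x^*)$ and $s_n=\|e_n\|+4\|\psi_n\|$. As long as the probes of cycle $n$ are accurate,
$$v_0=2\psi_n-e_n+O(\sigma_n),\qquad v_j=Jv_{j-1}+O(\sigma_n),$$
and the next probe point is within $O(s_n+\sigma_n)$ of $x^*$. The perturbations $\pm v_{j-1}$ cancel in the sum of the returns, which equals $(2m+1)(\psi_n-e_n)+O(\sigma_n)$. With $\beta_n=B_n/B_{n+1}$, we obtain
$$e_{n+1}=\beta_n\psi_n+O(\sigma_n),$$
$$J(z_{n+1}-x^*)=-\psi_n+(I-JP)(2\psi_n-e_n)+O(\sigma_n).$$
Adding these gives
$$\psi_{n+1}=(\beta_n-1)\psi_n+(I-JP)(2\psi_n-e_n)+O(\sigma_n).$$
For large $n$ we have $7/8\le\beta_n\le1$, and therefore, for some constant $C_0>0$,
$$s_{n+1}\le2\|\psi_n\|+\tfrac14\|e_n\|+C_0\sigma_n\le\tfrac12s_n+C_0\sigma_n .$$

Choose $n_0$ large. Then choose a rational starting point so close to $x^*$ that $s_{n_0}\le4C_0\sigma_{n_0}$. Since $\sigma_{n+1}\ge\frac34\sigma_n$, induction gives $s_n\le4C_0\sigma_n$ as long as all probes are accurate. Each probe point of cycle $n$ is then within $O(\sigma_n)\le\rho_n/2$ of $x^*$. So Step 1 applies to it, and it passes the stability test. For large $n_0$, a union bound shows that all probes are accurate with probability at least $1/2$. We work on this event, on which the profile converges to $x^*$.

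*Step 3: the estimated regret.* Fix a player $i$. For $a\notin S_i$, (10) and regularity give $\widehat R_\tau(a)\to-\infty$. For $a\in S_i$, write
$$\hat g_t(a)-r_t=\langle\Pi\hat g_t,\ \delta_a-x_i^*\rangle+D_t,\qquad D_t=\langle\hat g_t,\ x_i^*-x_{i,t}\rangle .$$
By Step 2 and accuracy, the running sum of $\Pi\hat g_t$ is $O(B_n\sigma_n)$ throughout cycle $n$. By (9), this is $o(\sqrt\tau/\log\tau)$.

The conditional mean of $D_t$ is
$$\langle\Pi u_i(\cdot,x_{-i,t}),\ x_i^*-y_i\rangle+O(\gamma_n)=O(\sigma_n^2+\gamma_n)=O(\gamma_n).$$
Moreover, $D_t=(1-r_t)\big(1-x_i^*(a_{i,t})/x_{i,t}(a_{i,t})\big)$. This is $O(\sigma_n)$ if $a_{i,t}\in S_i$. Otherwise it is at most $1$ in absolute value, and this case has probability at most $\gamma_n$. So the conditional second moment is also $O(\gamma_n)$. Since $\gamma_n=O(\tau^{-3/5})$, the strong law gives $\sum D_t=O(\tau^{2/5})$ almost surely. This completes the proof. ∎

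## Appendix B: Genericity and optimality in Theorem 2

**Almost every game.** Every finite game has an NE, and in almost every game all NE are regular (Harsanyi, 1973; van Damme, 1991, Chapter 2). For interdependence, fix $L$, $U$ and distinct profiles $b,b'$ of $U$. Consider the equations
$$u_i(a,x_{L\setminus i},b)=u_i(a,x_{L\setminus i},b')\qquad(i\in L,\ a\in A_i).$$
For each $x_L$, these are $\sum_{i\in L}d_i$ independent linear conditions on $u$, since they are nontrivial and involve disjoint entries. The profile $x_L$ has only $\sum_{i\in L}(d_i-1)$ degrees of freedom. The games that satisfy the equations for some $x_L$ therefore form a semialgebraic set of lower dimension, which is null.

**Competitive $2\times2$ games.** In the games of Muthukumar et al., each player's payoff difference between its two actions is affine in the opponent's strategy and strictly changes sign. This gives both regularity and interdependence.

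**Zero-sum games with a unique NE $(p^*,q^*)$.** By strict complementarity (Goldman and Tucker, 1956), every unplayed action is strictly worse. Suppose that $J$ is singular. Then, up to exchanging the players, some nonzero $v\in V_1$ makes $v^\top G$ constant on $S_2$. The constant is $v^\top Gq^*=0$. So $p^*+\varepsilon v$ is optimal for small $\varepsilon$, a contradiction. If interdependence failed, the payoffs would not depend on one player's action. All of that player's strategies would then be optimal, again a contradiction.

**Proposition 2.** *No pair of learning rules converges almost surely to equilibrium at rate $o(t^{-1/2})$ in all the Bernoulli zero-sum games*
$$G_\vartheta=\begin{pmatrix}3/4+\vartheta&1/4+\vartheta\\1/4&3/4\end{pmatrix},\qquad|\vartheta|\le1/8 .$$

*Proof.* This is a standard two-point argument. In the unique NE, the first column has probability $1/2-\vartheta$. Let $\alpha_t(\vartheta)$ be the probability that the column player's strategy in round $t$ misses this value by at least $1/(10\sqrt t)$. Put $h=1/(5\sqrt t)$. The laws of the first $t$ rounds under $\vartheta$ and $\vartheta+h$ have relative entropy at most $64th^2/7<1/2$. By Pinsker's inequality, $\alpha_t(\vartheta)+\alpha_t(\vartheta+h)\ge1/2$. Hence $\int\alpha_t\,d\vartheta$ does not tend to zero. By dominated convergence, $\alpha_t(\vartheta)$ cannot tend to zero for every $\vartheta$. ∎
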